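\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

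\title{Alternating least squares from almost every starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the alternating least squares (ALS) method for minimizing a positive definite quadratic function over matrices of bounded rank. When the Hessian is a Kronecker product, ALS is a block power method and its behavior is known. We show that for every Hessian and almost every right-hand side, ALS converges linearly to a strict local minimizer from almost every starting point. If the Hessian is within relative distance $\delta$ of a Kronecker product, and $\gamma$ is the ratio of the residual to the smallest retained singular value, then the asymptotic rate is at most $(\delta+\gamma)^2$, and the limit is the global minimizer provided $\gamma<(1+\delta)(1-2\delta)/(1+2\delta)$. Both bounds are sharp. The main tool is a saddle avoidance theorem that requires no invertibility of the iteration map. We apply the results to the higher-order power method, to Lyapunov and Sylvester equations, and to matrix sensing in arbitrary rank.
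\end{abstract}

\section{Introduction}

Let $\bA$ be a symmetric positive definite linear operator on $\R^{m\times n}$ and let $1\le k<\min(m,n)$. A low-rank approximation to the solution of $\bA[X]=B$ can be computed by minimizing
\begin{equation}\label{eq:f}
f(X)=\tfrac12\langle X,\bA[X]\rangle-\langle X,B\rangle
\end{equation}
over the set $\mM_{\le k}$ of matrices of rank at most $k$, where the inner product is that of Frobenius. The \emph{alternating least squares} (ALS) method writes $X=UV^T$ and minimizes over $U$ and $V$ in turn. On the manifold $\mM_k$ of matrices of rank exactly $k$, the choice of factors is irrelevant, and one sweep reads
\begin{equation}\label{eq:als}
X_{\ell+1}=\bS(X_\ell)=\bS_2(\bS_1(X_\ell)),\qquad \bS_i(X)=\argmin_{Y\in T_i(X)}f(Y),
\end{equation}
with $T_1(X)=\{Y:\row(Y)\subseteq\row(X)\}$ and $T_2(X)=\{Y:\col(Y)\subseteq\col(X)\}$.

Oseledets, Rakhuba and Uschmajew~\cite{ORU18} used this description to compute the derivative of $\bS$ at a fixed point. They obtained an explicit rate for Kronecker products $\bA[X]=A_1XA_2$. If the singular values of $A_1^{-1/2}BA_2^{-1/2}$ satisfy $\varsigma_k>\varsigma_{k+1}$, then ALS converges to the global minimizer from almost every starting point, at the rate $(\varsigma_{k+1}/\varsigma_k)^2$ \cite[Theorems~3.3 and~3.5]{ORU18}. They asked for rigorous statements on other operators, and mentioned Lyapunov equations and tensors in particular. It has since been shown that $\bS$ is locally contractive at minimizers with positive definite Riemannian Hessian~\cite{ORU23}. Convergence from a random start has been proved for the recovery of a rank-one matrix from Gaussian measurements~\cite{LS}.

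The aim of this paper is to remove the Kronecker assumption from both the global and the local part of the result in~\cite{ORU18}. We prove the following.
\begin{itemize}
\item For every $\bA$ and almost every $B$, ALS converges from almost every starting point to a strict local minimizer $\bar X$. The rate equals the spectral radius $\rho(\bS'(\bar X))$, which is less than one (Theorem~\ref{thm:global}).
\item Let $\delta$ measure the distance of $\bA$ from a Kronecker product, and let $\gamma$ be the quantity~\eqref{eq:gamma}, which replaces $\varsigma_{k+1}/\varsigma_k$. If $\delta+\gamma<1$, then
\[
\rho(\bS'(\bar X))\le(\delta+\gamma)^2 ,
\]
and this is sharp (Theorem~\ref{thm:rate}).
\item If $\gamma<(1+\delta)(1-2\delta)/(1+2\delta)$ at some critical point, then that point is the global minimizer, and it is the limit in the first statement. This threshold is sharp as well (Theorem~\ref{thm:optimal}).
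\end{itemize}
For $\delta=0$ the last two statements give back the rate and the gap condition of~\cite{ORU18}.

There are two obstacles to the global result. The first is that the usual proofs of saddle avoidance need preimages of null sets under $\bS$ to be null. This always fails here: $\bS(X)$ depends only on $\row(X)$, so the whole image of $\bS$ is a null set. Passing to row spaces does not help in general, as $\bA=\bI$ with a rank-deficient $B$ shows. In sec.~\ref{sec:abstract} we remove this hypothesis for a class of formats that includes tensor trains. The second obstacle is that the limit may have rank less than $k$. In sec.~\ref{sec:matrices} we exclude this by an explicit condition that holds for almost every $B$. Section~\ref{sec:applications} treats two problems whose right-hand sides are not generic.

All our statements are asymptotic. We do not bound the number of sweeps before the linear rate sets in. Earlier work is discussed further at the end of the paper.

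\section{Abstract setup}\label{sec:abstract}

Let $\tau\colon\R^{n_1}\times\dots\times\R^{n_d}\to\bV$ be a multilinear map into a finite-dimensional Euclidean space. Let $f(x)=\frac12\langle x,\bA x\rangle-\langle x,b\rangle$, where $\bA$ is self-adjoint and, for some $\alpha>0$,
\[
\langle x,\bA x\rangle\ge\alpha\|x\|^2\quad\text{for all $x$ in the range of $\tau$.}
\]
We fix an embedded real analytic submanifold $\mM\subseteq\bV$ and make two assumptions.
\begin{itemize}
\item[(A1)] The set $\Xi=\tau^{-1}(\mM)$ is nonempty and Zariski open, and $\tau\colon\Xi\to\mM$ is a surjective submersion.
\item[(A2)] For $\xi\in\Xi$, each linear map $\eta\mapsto\tau(\xi_1,\dots,\xi_{i-1},\eta,\xi_{i+1},\dots,\xi_d)$ is injective, and its range $T_i(x)$ depends only on $x=\tau(\xi)$.
\end{itemize}
These hold for matrices of rank $k$, for tensors of rank one, and for tensors of fixed tensor train rank~\cite{HRS}. They imply that $x\in T_i(x)$ and that $T(x)=T_1(x)+\dots+T_d(x)$ is the tangent space of $\mM$. We write $\bP_i(x)$ and $\bP(x)$ for the orthogonal projections onto these spaces. They are analytic in $x$, because $\tau$ has local analytic sections.

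Let $\bS_i(x)$ be the unique minimizer of $f$ on $T_i(x)$, and let $\bS=\bS_d\circ\dots\circ\bS_1$. We denote by $\Omega_\ell$ the set of $x\in\mM$ for which all substeps of the first $\ell$ sweeps stay in $\mM$. For $x_0\in\Omega_\infty=\bigcap_\ell\Omega_\ell$ the ALS sequence $x_\ell=\bS^\ell(x_0)$ is \emph{well defined}. In the parameters $\xi$, a substep solves a nonsingular linear system with polynomial coefficients. By induction,
\begin{equation}\label{eq:rational}
\tau^{-1}(\Omega_\ell)\text{ is Zariski open, and }\bS^\ell\circ\tau\text{ is rational without poles on it.}
\end{equation}
In particular, $\Omega_\ell$ is open and $\bS^\ell$ is analytic on it.

A point $\bar x\in\mM$ is \emph{critical} if $\bP(\bar x)\nabla f(\bar x)=0$, or equivalently if it is fixed by every $\bS_i$. At such a point we regard $\bS'(\bar x)$ as an operator on $T(\bar x)$, and we denote the Riemannian Hessian by $\bH$. Thus $Q(h)=\langle h,\bH h\rangle$ is the second derivative of $f$ along any curve in $\mM$ that passes through $\bar x$ with velocity $h$. We call $\bar x$ \emph{second-order critical} if $\bH$ is positive semidefinite.

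Null sets in a manifold are defined through charts. We shall use the following consequence of Fubini's theorem. Under a submersion, preimages of null sets are null. If the submersion is surjective, then a Borel set with null preimage is itself null.

\begin{theorem}\label{thm:abstract}
Assume that $f$ has a critical point on $\mM$. Then for almost every $x_0\in\mM$ the ALS sequence is well defined, and if it has a cluster point $\bar x\in\mM$, the following hold.
\begin{itemize}
\item[\upshape(i)] The sequence converges to $\bar x$, and $\bar x$ is second-order critical.
\item[\upshape(ii)] If the Riemannian Hessian at $\bar x$ is positive definite, then
\[
\limsup_{\ell\to\infty}\|x_\ell-\bar x\|^{1/\ell}=\rho(\bS'(\bar x))<1 .
\]
\end{itemize}
\end{theorem}

The proof occupies the next two subsections.

\subsection{Descent estimates}

The two lemmas here are standard. The first is a version of the Ostrowski--Reich theorem. The second follows~\cite{AMA}; see~\cite{U15} for its use with ALS.

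\begin{lemma}\label{lem:descent}
Let $\bar x$ be critical. There is $c>0$ such that, for $x\in\mM$ near $\bar x$,
\begin{equation}\label{eq:descent}
f(x)-f(\bS(x))\ge c\,\bigl(\|\bS(x)-x\|^2+\|\bP(x)\nabla f(x)\|^2\bigr).
\end{equation}
Moreover, $\rho(\bS'(\bar x))<1$ if $\bH$ is positive definite, and $\rho(\bS'(\bar x))>1$ if $\bH$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
Put $x^0=x$ and $x^i=\bS_i(x^{i-1})$. For every $x\in\Omega_1$ we have $x^i-x^{i-1}\in T_i(x^{i-1})$, and hence
\begin{equation}\label{eq:substep}
\bP_i(x^{i-1})\nabla f(x^i)=0,\qquad f(x^{i-1})-f(x^i)\ge\tfrac\alpha2\|x^i-x^{i-1}\|^2 .
\end{equation}
With $s=\sum_i\|x^i-x^{i-1}\|$ this gives $f(x)-f(\bS(x))\ge\alpha s^2/(2d)$. Clearly $\|\bS(x)-x\|\le s$. Near $\bar x$ the maps $\bP_i$ and $\nabla f$ are Lipschitz, so~\eqref{eq:substep} also gives $\|\bP_i(x)\nabla f(x)\|\le Cs$. The operator $\sum_i\bP_i(x)$ is positive definite on $T(x)$, uniformly near $\bar x$. Hence $\|\bP(x)\nabla f(x)\|\le C's$, and~\eqref{eq:descent} follows.

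Now insert into~\eqref{eq:descent} a curve $x(t)$ with $x(0)=\bar x$ and $x'(0)=h$. Dividing by $t^2$ and letting $t\to0$, we get
\[
Q(h)-Q(\bS'(\bar x)h)\ge2c\|\bH h\|^2\ge c'|Q(h)|
\]
with $c'\in(0,1)$ independent of $h$. If $Q$ is positive definite, then $\bS'(\bar x)$ is a contraction in the norm $Q^{1/2}$. If $Q(h)<0$, then $Q(\bS'(\bar x)^\ell h)\le(1+c')^\ell Q(h)$ for all $\ell$, which forces $\rho(\bS'(\bar x))\ge\sqrt{1+c'}$.
\end{proof}

\begin{lemma}\label{lem:loja}
If a well-defined ALS sequence has a cluster point $\bar x\in\mM$, then $\bar x$ is critical and the sequence converges to it.
\end{lemma}

\begin{proof}
The numbers $e_\ell=f(x_\ell)-f(\bar x)$ decrease to zero. By~\eqref{eq:substep}, the lengths of all substeps tend to zero. Passing to the limit in the first relation of~\eqref{eq:substep} shows that $\bar x$ is critical. If $e_\ell=0$ for some $\ell$, the sequence is constant from there on, so assume that all $e_\ell$ are positive.

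The \L{}ojasiewicz inequality for analytic functions provides $\theta\in(0,1)$, $C>0$ and $\varepsilon>0$ such that
\[
|f(x)-f(\bar x)|^{1-\theta}\le C\|\bP(x)\nabla f(x)\|\quad\text{for $x\in\mM$ with $\|x-\bar x\|<\varepsilon$}
\]
(see~\cite{AMA}). We may assume that~\eqref{eq:descent} holds on the same ball. Whenever $x_\ell$ lies in this ball, concavity of $t\mapsto t^\theta$ gives
\[
e_\ell^\theta-e_{\ell+1}^\theta\ge\theta e_\ell^{\theta-1}(e_\ell-e_{\ell+1})\ge c_1\|x_{\ell+1}-x_\ell\|,\qquad c_1=2c\theta/C .
\]
For some $\ell$ we have $\|x_\ell-\bar x\|+e_\ell^\theta/c_1<\varepsilon$. By summation, the rest of the sequence stays in the ball and has finite length.
\end{proof}

\subsection{The exceptional starting points}

We now come to the main step. Although $\bS$ may collapse dimensions, it can do so only finitely many times. Afterwards a typical orbit moves in submanifolds of a fixed dimension. Near a fixed point, these same submanifolds are the images of full neighborhoods, and this lets us transfer a local measure estimate to the starting points.

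\begin{proposition}\label{prop:null}
Let $\bar x$ be critical and $0<\lambda<\rho(\bS'(\bar x))$. Then $\bar x$ has a bounded open neighborhood $\mB\subseteq\mM$ for which
\[
\mE=\Bigl\{x_0\in\Omega_\infty:\ x_\ell\in\mB\text{ for all large $\ell$, and }\limsup_{\ell\to\infty}\|x_\ell-\bar x\|^{1/\ell}<\lambda\Bigr\}
\]
is a null set.
\end{proposition}

\begin{proof}
Let $\mW$ be the Borel set of those points of $\mE$ whose entire orbit lies in $\mB$.

\emph{Step 1: for suitable $\mB$, the set $\mW$ is null.} This is the cone argument of stable manifold theory. We work in a bi-Lipschitz chart centered at $\bar x$ and put $\rho=\rho(\bS'(\bar x))$. Split the tangent space into the invariant subspaces $T_+\ne\{0\}$ and $T_-$ of $\bS'(\bar x)$ that belong to the eigenvalues of modulus $\rho$ and of modulus less than $\rho$. There are numbers $\lambda\le\lambda_1<\lambda_2<\rho$ and norms on the two subspaces such that
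\[
\|\bS'(\bar x)h\|\le\lambda_1\|h\|\ \text{ on }T_-,\qquad\|\bS'(\bar x)h\|\ge\lambda_2\|h\|\ \text{ on }T_+ .
\]
Put $\|h\|=\max(\|h_-\|,\|h_+\|)$. Let $\mB\subseteq\Omega_1$ be a small coordinate ball on which $\bS-\bS'(\bar x)$ has Lipschitz constant at most $(\lambda_2-\lambda_1)/2$. If $y,z\in\mB$ and $h=y-z$ satisfies $\|h_-\|\le\|h_+\|$, then $\tilde h=\bS(y)-\bS(z)$ satisfies
\[
\|\tilde h_-\|\le\tfrac12(\lambda_1+\lambda_2)\|h\|\le\|\tilde h_+\| .
\]
Consequently, if $y,z\in\mW$ and $y-z\in T_+$, then $\|\bS^\ell(y)-\bS^\ell(z)\|\ge\lambda^\ell\|y-z\|$ for all $\ell$. The left side is $o(\lambda^\ell)$ by the definition of $\mE$, so $y=z$. Thus $\mW$ meets each translate of $T_+$ at most once, and it is null by Fubini's theorem.

\emph{Step 2: the ranks stabilize.} Let $r_\ell$ be the maximal rank of $(\bS^\ell)'$ on $\Omega_\ell$. By the chain rule, $r_{\ell+1}\le r_\ell$. Hence there are $\nu$ and $r$ with $r_\ell=r$ for all $\ell\ge\nu$. We have $r\ge1$ because $\bS'(\bar x)$ is not nilpotent. By~\eqref{eq:rational}, the derivative of $\bS^\ell\circ\tau$ has rank $r_\ell$ outside the zero set of a nonzero polynomial. Therefore
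\[
\mathcal G=\{x\in\Omega_\infty:\rank(\bS^\ell)'(x)=r\text{ for all }\ell\ge\nu\}
\]
has null complement in $\mM$.

\emph{Step 3: transfer.} The set $\mE\cap\mathcal G$ is the union of the sets $\mE_\ell=\{x\in\mathcal G:\bS^\ell(x)\in\mW\}$. It suffices to show that each $x\in\mE_\ell$ has a neighborhood in which $\mE_\ell$ is null. Put $y=\bS^\ell(x)$. Since
\[
(\bS^{\ell+\nu})'(x)=(\bS^\nu)'(y)\,(\bS^\ell)'(x)
\]
has rank $r$, the derivative of $\bS^\nu$ attains its maximal rank $r$ at $y$, and hence near $y$. By the constant rank theorem, $y$ has arbitrarily small open neighborhoods $\mathcal N\subseteq\Omega_\nu$ such that $\bS^\nu\colon\mathcal N\to\mathcal Z$ is a surjective submersion onto an $r$-dimensional submanifold $\mathcal Z$. We take $\mathcal N$ so small that $\bS^j(\mathcal N)\subseteq\mB$ for $0\le j\le\nu$.

A point of $\mathcal N$ that $\bS^\nu$ maps into $\mW$ then belongs to $\mW$ itself. So the preimage of $\mathcal Z\cap\mW$ in $\mathcal N$ is null by Step~1, and it follows that $\mathcal Z\cap\mW$ is null \emph{in} $\mathcal Z$. On a neighborhood of $x$, the map $\bS^{\ell+\nu}$ takes its values in $\mathcal Z$ and has rank $r$, so it is a submersion into $\mathcal Z$. It sends the points of $\mE_\ell$ in this neighborhood into $\mathcal Z\cap\mW$. These points therefore form a null set.
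\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
A critical point lies in every $\Omega_\ell$. By~\eqref{eq:rational}, $\Omega_\infty$ therefore has null complement. Convergence to a critical point follows from Lemma~\ref{lem:loja}.

At a critical point where $\bH$ has a negative eigenvalue, Lemma~\ref{lem:descent} lets us apply Proposition~\ref{prop:null} with some $\lambda>1$. The last condition in the definition of $\mE$ is then automatic, since $\mB$ is bounded. Countably many of the resulting neighborhoods cover all such critical points, and a sequence converging to one of these points eventually stays in one of these neighborhoods. This proves~(i).

If $\bH$ is positive definite at $\bar x$, then $\rho(\bS'(\bar x))<1$. Every orbit converging to $\bar x$ has rate at most $\rho(\bS'(\bar x))$, by linearization in a norm adapted to $\bS'(\bar x)$. Such critical points are isolated, hence countable. Applying Proposition~\ref{prop:null} to each of them, with all rational $\lambda\in(0,\rho(\bS'(\bar x)))$, gives the reverse inequality outside a null set.
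\end{proof}

\begin{remark}
The special form of $\bS$ enters the proof of Proposition~\ref{prop:null} only in Step~2, which is also valid for any real analytic self-map of a connected manifold. For example, gradient descent for an analytic function on $\R^N$ avoids strict saddle points almost surely for \emph{every} constant positive step size.
\end{remark}

\subsection{Tensor formats}

We recall a consequence of Sard's theorem \cite[Chap.~1, \S7]{GP}. If $g$ is a smooth function on a submanifold of $\bV$, then for almost every $b\in\bV$ all critical points of $g-\langle\cdot,b\rangle$ have nonsingular Hessian. Thus
\begin{equation}\label{eq:morse}
\text{for almost every $b$, $\bH$ is positive definite at all second-order critical points.}
\end{equation}

\begin{corollary}\label{cor:hopm}
Let $\mM$ be the manifold of rank-one tensors and let $b\neq0$. From almost every starting point, ALS converges to a second-order critical point. For almost every $b$, this point is a strict local minimizer and the convergence is linear. For $\bA=\bI$ this applies to the higher-order power method.
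\end{corollary}

\begin{proof}
The function $f$ is coercive on the closed cone $\mM\cup\{0\}$. Its minimum there is negative, since $\mM$ spans $\bV$. Hence a critical point exists. A well-defined sequence satisfies $f(x_1)=-\frac12\langle x_1,\bA x_1\rangle<0$, so it stays in a compact subset of $\mM$. Now apply Theorem~\ref{thm:abstract} and~\eqref{eq:morse}.
\end{proof}

For tensor trains, the same argument applies to almost every $x_0$ for which $f(x_0)$ is smaller than the minimum of $f$ on $\overline\mM\setminus\mM$. For other starting points we cannot exclude a loss of rank in the limit.

\section{ALS for low-rank matrices}\label{sec:matrices}

We return to~\eqref{eq:f} and~\eqref{eq:als}. The symmetric operator $\bA$ need only satisfy $\langle X,\bA[X]\rangle>0$ for nonzero $X\in\mM_{\le k}$. Then $f$ is coercive on $\mM_{\le k}$ and attains its minimum there. A minimizer of rank less than $k$ has zero gradient, because any rank-one matrix may be added to it. A matrix $X$ is critical on the manifold of matrices of its own rank if and only if $G=\nabla f(X)$ satisfies
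\begin{equation}\label{eq:crit}
X^TG=0,\qquad GX^T=0 .
\end{equation}

\subsection{Global convergence}

The following condition prevents a loss of rank.
\begin{itemize}
\item[(R)] If $\rank X<k$ and $G=\nabla f(X)$ satisfies~\eqref{eq:crit}, then $\rank G>\min(m,n)-k$.
\end{itemize}

\begin{theorem}\label{thm:global}
If {\upshape(R)} holds, then for almost every $X_0\in\mM_k$ the ALS sequence is well defined and converges to a second-order critical point $\bar X\in\mM_k$.

For every $\bA$, the following is true for almost every $B$. Condition {\upshape(R)} holds, and for almost every $X_0\in\mM_k$ the limit $\bar X$ is a strict local minimizer of $f$ on $\mM_{\le k}$, with
\[
\limsup_{\ell\to\infty}\|X_\ell-\bar X\|^{1/\ell}=\rho(\bS'(\bar X))<1 .
\]
\end{theorem}

\begin{proof}
Assume (R). The gradient then vanishes at no matrix of rank less than $k$. So the global minimizers lie in $\mM_k$, and Theorem~\ref{thm:abstract} applies. It remains to find a cluster point of rank $k$.

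Consider a well-defined sequence and put $X_{\ell+1/2}=\bS_1(X_\ell)$. Let $U_\ell$ and $V_\ell$ be orthonormal bases of the column space and the row space of $X_{\ell+1/2}$. The normal equations of the two substeps read
\[
\nabla f(X_{\ell+1/2})V_\ell=0,\qquad U_\ell^T\nabla f(X_{\ell+1})=0 .
\]
The iterates are bounded, and $X_{\ell+1}-X_{\ell+1/2}\to0$ by~\eqref{eq:substep}. Along a subsequence, both iterates therefore tend to one matrix $X$, while $U_\ell\to U$ and $V_\ell\to V$. With $G=\nabla f(X)$ we obtain
\[
X=UU^TXVV^T,\qquad GV=0,\qquad U^TG=0 .
\]
Hence~\eqref{eq:crit} holds. Since $U$ and $V$ have $k$ orthonormal columns whatever the rank of $X$ is, we also have $\rank G\le\min(m,n)-k$. By (R), $X$ has rank $k$.

For $0\le j<k$ and $0\le i\le\min(m,n)-k$, let $\Sigma_{j,i}$ be the set of pairs $(X,G)$ with $\rank X=j$ and $\rank G=i$ that satisfy~\eqref{eq:crit}. It is a smooth bundle over $\mM_j$, whose fiber is the manifold of $(m-j)\times(n-j)$ matrices of rank $i$. As $i+j<\min(m,n)$,
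\begin{equation}\label{eq:dim}
\dim\Sigma_{j,i}=mn-(m-j-i)(n-j-i)<mn .
\end{equation}
Condition (R) fails exactly when $B=\bA[X]-G$ for a pair in one of these manifolds. Such $B$ form a null set. The remaining assertions follow from~\eqref{eq:morse} and Theorem~\ref{thm:abstract}(ii), since $\mM_k$ is open in $\mM_{\le k}$.
\end{proof}

\subsection{The convergence rate}

Let $\bar X\in\mM_k$ be critical and $\bar G=\nabla f(\bar X)$. We write $T_i=T_i(\bar X)$ and $T_0=T_1\cap T_2$. For $\bar X=UV^T$, $H_1=\dot UV^T$ and $H_2=U\dot V^T$ we have $\dot U\dot V^T=H_1\bar X^+H_2$, where $\bar X^+$ is the pseudoinverse. The curve $(U+t\dot U)(V+t\dot V)^T$ therefore gives
\begin{equation}\label{eq:hess}
Q(H_1+H_2)=\langle H_1+H_2,\bA[H_1+H_2]\rangle+2\langle\bar G,H_1\bar X^+H_2\rangle,\qquad H_i\in T_i .
\end{equation}
On each $T_i$ the operator $\bA$ defines an inner product, with norm $\|\cdot\|_\bA$. Let $W_i$ be the $\bA$-orthogonal complement of $T_0$ in $T_i$, and define
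\begin{align*}
\varphi(H_1,H_2)&=\langle H_1,\bA[H_2]\rangle+\langle\bar G,H_1\bar X^+H_2\rangle,\\
\beta&=\max\{\varphi(H_1,H_2):H_i\in W_i,\ \|H_i\|_\bA=1\}.
\end{align*}
The next statement is a version, without reference to factors, of the two-block Gauss--Seidel identity in~\cite{ORU23}.

\begin{proposition}\label{prop:beta}
We have $\rho(\bS'(\bar X))=\beta^2$. The Riemannian Hessian at $\bar X$ is positive definite if and only if $\beta<1$.
\end{proposition}

\begin{proof}
Define $\bK\colon W_2\to W_1$ by $\langle H_1,\bA[\bK H_2]\rangle=\varphi(H_1,H_2)$ for all $H_1\in W_1$. With respect to the $\bA$-inner products, $\|\bK\|=\beta$.

The map $\bS_1$ is constant on $T_1\cap\mM_k$, so $\bS_1'(\bar X)$ vanishes on $T_1$. Let $H_2=U\dot V^T\in W_2$ and $V(t)=V+t\dot V$. Then $\bS_1(UV(t)^T)=U(t)V(t)^T$ with $U(0)=U$. Hence $\bS_1'(\bar X)H_2=H_2+\tilde H$ with $\tilde H\in T_1$. Differentiating the normal equation $\nabla f(U(t)V(t)^T)V(t)=0$ gives $\bA[H_2+\tilde H]V+\bar G\dot V=0$, that is,
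\[
\langle H_1,\bA[\tilde H]\rangle=-\varphi(H_1,H_2)\quad\text{for all }H_1\in T_1 .
\]
The right side vanishes for $H_1\in T_0$, by~\eqref{eq:crit} and the definition of $W_2$. Hence $\tilde H=-\bK H_2$.

In the same way, $\bS_2'(\bar X)$ vanishes on $T_2$ and maps $H_1\in W_1$ to $H_1-\bK^*H_1$. So $\bS'(\bar X)$ vanishes on $T_1$ and maps $H_2\in W_2$ to $-\bK H_2+\bK^*\bK H_2$. It is thus block triangular on $T_1\oplus W_2$, with diagonal blocks $0$ and $\bK^*\bK$.

For $H_0\in T_0$ and $H_i\in W_i$, formula~\eqref{eq:hess} becomes
\[
Q(H_0+H_1+H_2)=\|H_0\|_\bA^2+\|H_1\|_\bA^2+\|H_2\|_\bA^2+2\varphi(H_1,H_2),
\]
which gives the second assertion.
\end{proof}

To bound $\beta$, we compare $\bA$ with a Kronecker product. Suppose that $A_1$ and $A_2$ are symmetric positive definite, that $0\le\delta<1$, and that for all $X$ of rank at most $2k$,
\begin{equation}\label{eq:delta}
(1-\delta)\|A_1^{1/2}XA_2^{1/2}\|_F^2\le\langle X,\bA[X]\rangle\le(1+\delta)\|A_1^{1/2}XA_2^{1/2}\|_F^2 .
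\end{equation}
Every positive definite $\bA$ admits such a choice. For a critical point $\bar X\in\mM_k$ we put
\begin{equation}\label{eq:gamma}
\gamma=\frac{\|A_1^{-1/2}\nabla f(\bar X)A_2^{-1/2}\|_2}{\sigma_k(A_1^{1/2}\bar XA_2^{1/2})} .
\end{equation}
If $\delta=0$ and $\bar X$ is the global minimizer, then $\gamma=\varsigma_{k+1}/\varsigma_k$.

As in~\cite{ORU18}, the substitution $Y=A_1^{1/2}XA_2^{1/2}$ maps $T_i(X)$ onto $T_i(Y)$, and hence ALS sequences to ALS sequences. In the proofs of the next two theorems we may therefore take $A_1$ and $A_2$ to be identity matrices. We abbreviate $\mu=1-\delta$ and $L=1+\delta$, and write $E_{ij}$ for the matrix units.

\begin{theorem}\label{thm:rate}
Assume~\eqref{eq:delta}, and let $\bar X\in\mM_k$ be a critical point with $\delta+\gamma<1$. Then the Riemannian Hessian at $\bar X$ is positive definite, and
\[
\rho(\bS'(\bar X))\le(\delta+\gamma)^2 .
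\]
For every $k$ and all $\delta,\gamma\ge0$ with $\delta+\gamma<1$, equality holds for some $\bA$ and $B$.
\end{theorem}

\begin{proof}
For $H\in T_1+T_2$, let $H^\perp$ be its component that is Frobenius-orthogonal to $T_0$. Take $H_i\in W_i$ with $\|H_i^\perp\|_F=1$. The matrices $H_1^\perp=(I-\bar X\bar X^+)H_1$ and $H_2^\perp=H_2(I-\bar X^+\bar X)$ are orthonormal. By~\eqref{eq:crit},
\[
\langle\bar G,H_1\bar X^+H_2\rangle=\langle\bar G,H_1^\perp\bar X^+H_2^\perp\rangle\le\|\bar G\|_2\|\bar X^+\|_2=\gamma .
\]
All tangent vectors have rank at most $2k$. A combination $H=sH_1+tH_2$ is $\bA$-orthogonal to $T_0$, so it has the smallest $\bA$-norm in $H+T_0$. Therefore
\[
\mu(s^2+t^2)\le\mu\|H\|_F^2\le\|H\|_\bA^2\le\|H^\perp\|_\bA^2\le L(s^2+t^2).
\]
Thus the $2\times2$ matrix with entries $a_{ij}=\langle H_i,\bA[H_j]\rangle$ has its eigenvalues in $[\mu,L]$. With $p=\sqrt{a_{11}a_{22}}$ and $a_{11}+a_{22}\ge2p$, we get
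\[
a_{12}^2\le(a_{11}-\mu)(a_{22}-\mu)\le(p-\mu)^2,\qquad a_{12}^2\le(L-a_{11})(L-a_{22})\le(L-p)^2 .
\]
Hence $|a_{12}|\le\delta-|p-1|$. Since $\delta+\gamma<1$,
\[
\varphi(H_1,H_2)\le\delta+\gamma-|p-1|\le(\delta+\gamma)(1-|p-1|)\le(\delta+\gamma)\,p .
\]
This shows $\beta\le\delta+\gamma$, and Proposition~\ref{prop:beta} applies.

For equality, let $\bA[X]=X+\delta(x_{k,k+1}E_{k+1,k}+x_{k+1,k}E_{k,k+1})$. Take $\bar X=E_{11}+\dots+E_{kk}$ and $B=\bar X-\gamma E_{k+1,k+1}$. Then $E_{k+1,k}\in W_1$ and $E_{k,k+1}\in W_2$ have unit $\bA$-norm, and $\varphi(E_{k+1,k},E_{k,k+1})=\delta+\gamma$.
\end{proof}

\subsection{Convergence to the global minimizer}

\begin{theorem}\label{thm:optimal}
Assume~\eqref{eq:delta}, and let $\bar X\in\mM_k$ be a critical point with
\begin{equation}\label{eq:threshold}
\gamma<\gamma_*=\frac{(1+\delta)(1-2\delta)}{1+2\delta} .
\end{equation}
\begin{itemize}
\item[\upshape(i)] $\bar X$ is the unique global minimizer of $f$ on $\mM_{\le k}$, and the only second-order critical point in $\mM_k$.
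\item[\upshape(ii)] If {\upshape(R)} holds, then for almost every $X_0\in\mM_k$ the ALS sequence converges to $\bar X$, and
\[
\limsup_{\ell\to\infty}\|X_\ell-\bar X\|^{1/\ell}=\rho(\bS'(\bar X))\le(\delta+\gamma)^2 .
\]
\end{itemize}
The threshold is sharp. For every $k$ and all $\delta,\gamma\ge0$ with $\gamma_*<\gamma<1-\delta$, there are $\bA$, $B$ and $\bar X$ with these parameters such that ALS converges to a nonglobal local minimizer from a nonempty open set.
\end{theorem}

\begin{proof}
We have $\gamma_*\le1-\delta$. So (ii) follows from (i) and Theorems~\ref{thm:abstract}, \ref{thm:global} and~\ref{thm:rate}.

Ad (i). Let $X$ be either a second-order critical point in $\mM_k$ or a point of $\mM_{\le k}$ with zero gradient. This covers all global minimizers, so it suffices to show that $X=\bar X$. The gradient $G=\nabla f(X)$ satisfies~\eqref{eq:crit} and, as observed in~\cite{HLB},
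\begin{equation}\label{eq:hlb}
\|G\|_2\le L\sigma_k(X).
\end{equation}
Indeed, if $G\neq0$, let $u,v$ be leading singular vectors of $G$ and let $u_k,v_k$ be $k$-th singular vectors of $X$. Formula~\eqref{eq:hess} at $X$, with $H_1=uv_k^T$ and $H_2=-u_kv^T$, gives $0\le2L-2\|G\|_2/\sigma_k(X)$.

Consider the space of matrices with columns in $\col X+\col\bar X$ and rows in $\row X+\row\bar X$. The compression of $\bA$ to this space has its spectrum in $[\mu,L]$. Replace $G$ and $\bar G$ by their orthogonal projections onto this space. This preserves~\eqref{eq:crit} and does not increase spectral norms. The compression of $\bA$ maps $\Delta=X-\bar X$ to $G-\bar G$, and hence
\begin{equation}\label{eq:coco}
\langle\mu\Delta-(G-\bar G),\,L\Delta-(G-\bar G)\rangle\le0,\qquad\mu\|\Delta\|_F^2\le\langle G-\bar G,\Delta\rangle .
\end{equation}
After choosing orthonormal bases and padding with zeros, we may regard all four matrices as $2k\times2k$ matrices. By~\eqref{eq:crit}, there are orthonormal bases $(u_i)$ and $(v_i)$ of $\R^{2k}$ such that
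\[
X=\sum_{i\le k}x_iu_iv_i^T,\qquad G=-\sum_{i>k}g_iu_iv_i^T,\qquad x_i,g_i\ge0 .
\]
Put $x_i=0$ for $i>k$ and $g_i=0$ for $i\le k$, and let $a_i=\mu x_i+g_i$ and $b_i=Lx_i+g_i$. We use the same notation with bars for $\bar X$ and $\bar G$.

As in the usual proof of von Neumann's trace inequality, the numbers
\[
w_{ij}=\tfrac12\bigl(\langle u_i,\bar u_j\rangle^2+\langle v_i,\bar v_j\rangle^2\bigr)\ge\langle u_i,\bar u_j\rangle\langle v_i,\bar v_j\rangle
\]
form a doubly stochastic matrix. Expanding the first inequality in~\eqref{eq:coco} gives
\begin{equation}\label{eq:ds}
0\ge\sum_ia_ib_i+\sum_j\bar a_j\bar b_j-\sum_{i,j}w_{ij}(a_i\bar b_j+b_i\bar a_j)=\sum_{i,j}w_{ij}c_{ij},
\end{equation}
where $c_{ij}=(a_i-\bar a_j)(b_i-\bar b_j)$. If $i,j\le k$, then $c_{ij}=\mu L(x_i-\bar x_j)^2\ge0$. If $i,j>k$, then $c_{ij}=(g_i-\bar g_j)^2\ge0$. We claim that
\begin{equation}\label{eq:claim}
c_{ij}+c_{i'j'}>0\quad\text{whenever $i\le k<j$ and $j'\le k<i'$.}
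\end{equation}

By homogeneity we may assume $\bar x_{j'}=1$. Then $t=\bar g_j\le\gamma$, and $g=g_{i'}\le y=Lx_i$ by~\eqref{eq:hlb}. We have
\[
c_{ij}=\phi(y)=(\mu y/L-t)(y-t),\qquad c_{i'j'}=\psi(g)=(g-\mu)(g-L).
\]
The convex parabolas $\phi$ and $\psi$ have their minima at $t/\mu<1$ and at $1$, respectively. Since $g\le y$, it follows that $\phi(y)+\psi(g)\ge\phi(z)+\psi(z)$ for $z=\min(y,1)$. Using $\mu+L=2$, we compute
\begin{equation}\label{eq:square}
\begin{aligned}
L\bigl(\phi(z)+\psi(z)\bigr)&=2z^2-2(t+L)z+Lt^2+\mu L^2\\
&=2\Bigl(z-\frac{t+L}2\Bigr)^2+\frac{1+2\delta}2(L-t)(\gamma_*-t).
\end{aligned}
\end{equation}
This is positive, which proves~\eqref{eq:claim}.

The two off-diagonal $k\times k$ blocks of $(w_{ij})$ have the same sum $\omega$. By~\eqref{eq:ds},
\[
0\ge\omega\Bigl(\min_{i\le k<j}c_{ij}+\min_{j\le k<i}c_{ij}\Bigr),
\]
so $\omega=0$ by~\eqref{eq:claim}. Hence $\langle G,\bar X\rangle=\langle\bar G,X\rangle=0$. Also $\langle G,X\rangle=\langle\bar G,\bar X\rangle=0$, so the second inequality in~\eqref{eq:coco} gives $X=\bar X$.

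Sharpness. Let $\gamma_*<\gamma<\mu$ and $g=(\gamma+L)/2$. The expression~\eqref{eq:square} is negative for $t=\gamma$ and $z=g$. So for $x$ slightly larger than $g/L$,
\[
\gamma x<g<Lx,\qquad(\mu x-\gamma)(Lx-\gamma)+(g-\mu)(g-L)<0 .
\]
For the vectors $e=(-1,x)^T$ and $h=(-g,\gamma)^T$, the last inequality says that $\|h-e\|<\delta\|e\|$. Adding a suitable multiple of a reflection to the identity, we obtain a symmetric $2\times2$ matrix $M$ with $Me=h$ and $\|M-I\|_2\le\delta$. Let $\bA$ act as $M$ on the pair of entries $(k,k)$, $(k+1,k+1)$, and as multiplication by $L$ on all other entries. With $Y=(1+x)\sum_{i<k}E_{ii}$, put
\[
\bar X=Y+E_{kk},\qquad X=Y+xE_{k+1,k+1},\qquad B=\bA[\bar X]+\gamma E_{k+1,k+1} .
\]
Then $\bar G=-\gamma E_{k+1,k+1}$ and $G=\nabla f(X)=-gE_{kk}$. Both points are critical, and $\bar X$ has the prescribed ratio $\gamma$. At $X$, the spaces $W_1$ and $W_2$ are spanned by disjoint sets of off-diagonal matrix units, on which $\bA$ equals $L\bI$. Hence $\beta\le g/(Lx)<1$ at $X$. By Proposition~\ref{prop:beta}, $X$ is a strict local minimizer that attracts a neighborhood. Finally,
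\[
f(X)-f(\bar X)=\tfrac12\langle G+\bar G,X-\bar X\rangle=\tfrac12(g-\gamma x)>0 .\qedhere
\]
\end{proof}

\begin{remark}
The attracting nonglobal minimizer persists under small changes of $B$, so the threshold is also sharp among problems satisfying (R). In (ii), condition (R) serves only to provide a cluster point of rank $k$, and any other argument that does so can replace it. For $\delta=0$ the classical theory of the block power method is such an argument, which is why (R) does not appear in~\cite{ORU18}.
\end{remark}

\section{Applications}\label{sec:applications}

\subsection{Lyapunov and Sylvester equations}

Let $\bA[X]=AX+XD$, where $A$ and $D$ are symmetric with spectra in $[a,\kappa a]$ and $a>0$. Put $s=a\sqrt\kappa$ and $q=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. Consider the identity
\[
\frac{2s(\lambda+\lambda')}{(\lambda+s)(\lambda'+s)}=1-\frac{\lambda-s}{\lambda+s}\cdot\frac{\lambda'-s}{\lambda'+s},
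\]
familiar from the ADI method with one shift. Applied to the eigenvalues of $A$ and $D$, it shows that~\eqref{eq:delta} holds with
\[
A_1=\frac{A+sI}{2s},\qquad A_2=D+sI,\qquad\delta=q^2 .
\]
We use these weights in the definition of $\gamma$.

\begin{corollary}
At a critical point with $q^2+\gamma<1$ we have $\rho(\bS'(\bar X))\le(q^2+\gamma)^2$. In particular, if $\bar X\in\mM_k$ solves $AX+XD=B$, then
\[
\rho(\bS'(\bar X))\le\Bigl(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Bigr)^4 .
\]
For every $\kappa$, there is a Lyapunov equation for which this last bound is attained.
\end{corollary}

\begin{proof}
The bounds follow from Theorem~\ref{thm:rate}. For equality let $k=1$ and $A=D=\operatorname{diag}(1,\kappa)$. Take $\bar X=uu^T$ and $B=\bA[\bar X]$, where $u,w$ is an orthonormal basis with $u^TAu=\sqrt\kappa$. The trace and determinant of $A$ show that $t=w^TAu$ satisfies $t^2=\sqrt\kappa(\sqrt\kappa-1)^2$. The matrices $H_1=wu^T-\frac t{2\sqrt\kappa}uu^T$ and $H_2=H_1^T$ span $W_1$ and $W_2$. They satisfy
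\[
\|H_i\|_\bA^2=\tfrac12(\sqrt\kappa+1)^2,\qquad\langle H_1,\bA[H_2]\rangle=-\tfrac12(\sqrt\kappa-1)^2 .
\]
So $\beta=q^2$.
\end{proof}

For an exact solution of rank $k$, the asymptotic number of sweeps per digit is thus $O(\sqrt\kappa)$, whatever the rank and the singular values are. In that case~\eqref{eq:threshold} holds for $\kappa<17+12\sqrt2\approx33.97$, whereas unweighted norms would require $\kappa<3$.

Right-hand sides of rank one are common in practice but need not satisfy (R). For them we can exclude a loss of rank directly, for every $\kappa$.

\begin{theorem}
Let $B=bc^T$, and assume that the Krylov spaces of $(A,b)$ and of $(D,c)$ have dimension at least $k$. Then for almost every $X_0\in\mM_k$ the ALS sequence converges to a second-order critical point in $\mM_k$. Moreover, Theorem~\ref{thm:optimal}{\upshape(ii)} holds without {\upshape(R)}.
\end{theorem}

\begin{proof}
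For $\theta\in[a,\kappa a]^k$ put $\pi(t)=\prod_i(t+\theta_i)$ and
\[
\mathcal K_\theta(D,c)=\{\pi(D)^{-1}p(D)c:\deg p<k\} .
\]
This is a $k$-dimensional subspace that depends continuously on $\theta$. Call a $k$-dimensional subspace of $\R^n$ \emph{good} if none of the Ritz vectors of $D$ in it is orthogonal to $c$. Its Ritz values are then simple. In terms of a basis $V$, being good means that the Krylov matrix of $(V^TV)^{-1}V^TDV$ and $(V^TV)^{-1}V^Tc$ is nonsingular. This is a Zariski open condition.

Every $\mathcal K_\theta(D,c)$ is good. To see this, put $(p_1,p_2)=c^T\pi(D)^{-2}p_1(D)p_2(D)c$, and let $v=\pi(D)^{-1}p(D)c$ be a Ritz vector with Ritz value $\vartheta>0$. Then $((t-\vartheta)p,\tilde p)=0$ whenever $\deg\tilde p<k$. Division by $t-\vartheta$ gives $(p,h)=h(\vartheta)(p,1)$ whenever $\deg h\le k$. Taking $h=p$ shows that $(p,1)\neq0$, because $(p,p)=\|v\|^2>0$. Taking $h=\pi$ then gives $c^Tv=\pi(\vartheta)(p,1)\ne0$. In particular, good subspaces exist, and so almost every $X_0$ has a good row space.

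Let $\row(X)$ be good, with orthonormal Ritz vectors $v_i$ and Ritz values $\theta_i$. The normal equations give
\[
\bS_1(X)=\sum_{i=1}^k(c^Tv_i)(A+\theta_iI)^{-1}b\,v_i^T .
\]
By partial fractions, this matrix has column space $\mathcal K_\theta(A,b)$, and hence rank $k$. The same reasoning applies to $\bS_2$ with the two pairs exchanged. So the sequence is well defined for almost every $X_0$. All $X_\ell$ with $\ell\ge1$ lie in the image of the compact set $[a,\kappa a]^k$ under a continuous map into $\mM_k$. This map sends $\theta$ to the minimizer of $f$ among the matrices with columns in $\mathcal K_\theta(A,b)$. There is therefore a cluster point in $\mM_k$. It is critical by Lemma~\ref{lem:loja}, and Theorem~\ref{thm:abstract} applies.
\end{proof}

\subsection{Matrix sensing}

Let $X^*\in\mM_k$ and let $\mA\colon\R^{m\times n}\to\R^N$ be linear. Up to a constant, $\frac12\|\mA[X-X^*]\|^2$ is of the form~\eqref{eq:f} with $\bA=\mA^*\mA$. With identity weights, \eqref{eq:delta} is the restricted isometry property of order $2k$. Here $B=\bA[X^*]$ is not generic, but we can vary $\mA$ instead.

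\begin{theorem}\label{thm:sensing}
Fix $X^*\in\mM_k$. For almost every $\mA$ the following holds. If $\mA$ has the restricted isometry property of order $2k$ with constant $\delta<1/2$, then ALS converges to $X^*$ from almost every starting point, at an asymptotic rate of at most $\delta^2$.
\end{theorem}

\begin{proof}
At $X^*$ we have $\gamma=0$, so by Theorem~\ref{thm:optimal} it suffices to verify (R). View $\mA$ as an $N\times mn$ matrix and put $e=\operatorname{vec}(X-X^*)$. If $\rank X<k$, the restricted isometry property gives $y=\mA e\ne0$. So if (R) fails, then $\mA$ lies in the projection of one of the sets
\[
\Gamma_{j,i}=\{(\mA,X,G):(X,G)\in\Sigma_{j,i},\ \mA e\neq0,\ \mA^T\mA e=\operatorname{vec}G\} .
\]
The derivative of $\mA^T\mA e$ with respect to $\mA$ is $\dot\mA\mapsto\dot\mA^Ty+\mA^T\dot\mA e$, and it is surjective. Indeed, a vector $z$ orthogonal to its range satisfies $yz^T+(\mA z)e^T=0$. Multiplying by $y^T$ shows that $z=te$ for some $t$. Then $2t\,ye^T=0$, and so $z=0$. Hence $\Gamma_{j,i}$ is a manifold of dimension $Nmn+\dim\Sigma_{j,i}-mn$. By~\eqref{eq:dim} this is less than $Nmn$, so its projection is a null set.
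\end{proof}

For fixed $\delta$, a matrix $\mA$ with independent Gaussian entries of mean zero and variance $1/N$ has the required property with probability at least $1-Ce^{-cN}$ once $N\ge C'k(m+n)$. The constants depend only on $\delta$ \cite[Theorem~2.3]{CP}. Randomly initialized ALS therefore recovers a matrix of any rank from a number of measurements of optimal order, regardless of its condition number.

\section{Conclusion}

Convergence of ALS from almost every starting point does not depend on the Kronecker structure that turns it into a power method. For any positive definite operator and a generic right-hand side, the method finds a strict local minimizer at a linear rate. The two numbers $\delta$ and $\gamma$ give sharp criteria for the rate and for global optimality. We have not determined whether (R) can be dropped for all data, or whether tensor trains generically keep their rank in the limit. A bound on the length of the initial phase also remains open.

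\subsection*{Related work}

The local theory of ALS goes back to~\cite{U12,RU13}. The subspace viewpoint and the reduction of Kronecker products to the identity are taken from~\cite{ORU18}. Local contractivity at nondegenerate minimizers, and the representation of the rate as the square of a block Jacobi rate, are in~\cite{ORU23}. Theorem~\ref{thm:rate} adds a sharp bound in terms of the data. For $\gamma=0$ its $2\times2$ estimate is Wielandt's inequality. For the higher-order power method, convergence to a critical point is proved in~\cite{WC14,U15}, and linear convergence for generic tensors in~\cite{HL18}. Corollary~\ref{cor:hopm} adds that the limit is almost surely second-order critical.

The combination of a local stable set with a countable covering is the scheme of~\cite{Lee19}, where the iteration map is a local diffeomorphism. Later work weakens this to the requirement that preimages of null sets be null, and verifies it for gradient descent with almost all step sizes~\cite{MB,CG}. For alternating minimization, \cite{LZT} assumes strong convexity in each block and a full-rank condition on the mixed Hessian. We are not aware of an earlier use of Steps~2 and~3 of Proposition~\ref{prop:null}, which make such hypotheses unnecessary.

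The absence of spurious minimizers under conditions like~\eqref{eq:delta} is studied in~\cite{HLB,UV20,ZBL}. The compression leading to~\eqref{eq:coco} is used in~\cite{ZBL,TZ}. For a nonzero gradient at the minimizer, the criterion of~\cite{HLB} amounts to $\gamma<1-3\delta$. For a zero gradient, the sharp threshold $\delta<1/2$ is due to McRae and Zhang~\cite{MZ}; see also~\cite{TZ}. Thus the case $\gamma=0$ of Theorem~\ref{thm:optimal}(i) is known, and our contribution there is the sharp threshold for $\gamma>0$.

In matrix sensing, ALS with spectral initialization is analyzed in~\cite{JNS}. Lee and St\"oger~\cite{LS} treat random initialization for $k=1$, with a logarithmic bound on the number of sweeps, and they leave higher rank to future work. Theorem~\ref{thm:sensing} covers every rank and needs no logarithmic factors in $N$, but it gives no such bound. For Lyapunov equations, the connection between ALS and rational Krylov iterations is discussed in~\cite{BR}, and local convergence of the iterative rational Krylov algorithm for symmetric systems is proved in~\cite{FBG}.

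\begin{thebibliography}{99}
\small
\bibitem{AMA} P.-A. Absil, R. Mahony, and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.}, 16:531--547, 2005.
\bibitem{BR} T. Breiten and E. Ringh. Residual-based iterations for the generalized Lyapunov equation. arXiv:1807.10715, 2018.
\bibitem{CP} E. J. Cand\`es and Y. Plan. Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory}, 57:2342--2359, 2011.
\bibitem{CG} A. Cr\u{a}ciun and D. Ghoshdastidar. Non-singularity of the gradient descent map for neural networks with piecewise analytic activations. arXiv:2510.24466, 2025.
\bibitem{FBG} G. Flagg, C. Beattie, and S. Gugercin. Convergence of the iterative rational Krylov algorithm. \emph{Systems Control Lett.}, 61:688--691, 2012.
\bibitem{GP} V. Guillemin and A. Pollack. \emph{Differential Topology}. Prentice-Hall, 1974.
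\bibitem{HLB} W. Ha, H. Liu, and R. F. Barber. An equivalence between critical points for rank constraints versus low-rank factorizations. \emph{SIAM J. Optim.}, 30:2927--2955, 2020.
\bibitem{HRS} S. Holtz, T. Rohwedder, and R. Schneider. On manifolds of tensors of fixed TT-rank. \emph{Numer. Math.}, 120:701--731, 2012.
\bibitem{HL18} S. Hu and G. Li. Convergence rate analysis for the higher order power method in best rank one approximations of tensors. \emph{Numer. Math.}, 140:993--1031, 2018.
\bibitem{JNS} P. Jain, P. Netrapalli, and S. Sanghavi. Low-rank matrix completion using alternating minimization. In \emph{Proc. STOC}, 2013.
\bibitem{Lee19} J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan, and B. Recht. First-order methods almost always avoid strict saddle points. \emph{Math. Program.}, 176:311--337, 2019.
\bibitem{LS} K. Lee and D. St\"oger. Randomly initialized alternating least squares: fast convergence for matrix sensing. arXiv:2204.11516, 2022.
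\bibitem{LZT} Q. Li, Z. Zhu, and G. Tang. Alternating minimizations converge to second-order optimal solutions. In \emph{Proc. ICML}, 2019.
\bibitem{MZ} A. D. McRae and R. Y. Zhang. Sharp recovery and landscape guarantees for the nonconvex matrix LASSO. arXiv:2604.19381, 2026.
\bibitem{MB} A.-A. Mu\c{s}at and N. Boumal. Gradient descent avoids strict saddles with a simple line-search method too. arXiv:2507.13804, 2025.
\bibitem{ORU18} I. V. Oseledets, M. V. Rakhuba, and A. Uschmajew. Alternating least squares as moving subspace correction. \emph{SIAM J. Numer. Anal.}, 56:3459--3479, 2018. arXiv:1709.07286.
\bibitem{ORU23} I. V. Oseledets, M. V. Rakhuba, and A. Uschmajew. Local convergence of alternating low-rank optimization methods with overrelaxation. \emph{Numer. Linear Algebra Appl.}, 30:e2459, 2023. arXiv:2111.14758.
\bibitem{RU13} T. Rohwedder and A. Uschmajew. On local convergence of alternating schemes for optimization of convex problems in the tensor train format. \emph{SIAM J. Numer. Anal.}, 51:1134--1162, 2013.
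\bibitem{U12} A. Uschmajew. Local convergence of the alternating least squares algorithm for canonical tensor approximation. \emph{SIAM J. Matrix Anal. Appl.}, 33:639--652, 2012.
\bibitem{U15} A. Uschmajew. A new convergence proof for the higher-order power method and generalizations. \emph{Pac. J. Optim.}, 11:309--321, 2015.
\bibitem{UV20} A. Uschmajew and B. Vandereycken. On critical points of quadratic low-rank matrix optimization problems. \emph{IMA J. Numer. Anal.}, 40:2626--2651, 2020.
\bibitem{WC14} L. Wang and M. T. Chu. On the global convergence of the alternating least squares method for rank-one approximation to generic tensors. \emph{SIAM J. Matrix Anal. Appl.}, 35:1058--1072, 2014.
\bibitem{ZBL} H. Zhang, Y. Bi, and J. Lavaei. General low-rank matrix optimization: geometric analysis and sharper bounds. arXiv:2104.10356, 2021.
\bibitem{TZ} T. Zhang. Critical-point characterization of rank-constrained optimization and global convergence of projected gradient descent. arXiv:2403.02704.
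\end{thebibliography}

\end{document}
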